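# Decentralized Control of Robot Manipulators: Centrifugal Locking, Integral Action and Global Regulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether the classical independent-joint PID controller can regulate a robot arm from every initial state. This was recently proved for one degree of freedom, while the known guarantees for arms with centrifugal coupling are local or semiglobal. We prove global asymptotic stability for every serial arm with two revolute joints, with constant gains that depend only on bounds on inertia and gravity. The result extends to three-joint elbow and SCARA manipulators. We also prove that no choice of these gains gives global exponential stability when the inertia about the first axis depends on the configuration. Both proofs combine a momentum variable with integral energy functions.

## I. Introduction

### A. General motivation

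Most robot arms are positioned by one linear PID controller per joint. The integrators cancel gravity and unknown loads, and no joint needs measurements from another. Whether such a controller can work from every initial state has been asked since the 1980s. The difficulty is that centrifugal and Coriolis forces are quadratic in the velocities, so at large amplitude they exceed any linear feedback.

### B. Related work

PD control with gravity compensation is globally stabilizing [2]. For PID control, local stability goes back to [3], and semiglobal results, where the gains depend on the size of the initial state, are given in [4], [5]. Global results have been obtained by changing the controller, through nonlinear terms [6], [7] or by starting the integrator after a transient [8]. The global theory in [9] needs bounded partial derivatives, which excludes centrifugal forces.

The closest work is by Zhao, Zhu and Guo [10], who use one triple of scalar gains. They prove global regulation for one degree of freedom. They also construct a system with several degrees of freedom that satisfies the standard structural assumptions and that no such triple regulates globally. To our knowledge, no global result for unmodified PID control is known even for the planar two-link arm.

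Our starting point is the method of Andreasson, Dimarogonas, Sandberg and Johansson [1] for nonlinear consensus. There, the dynamics factor into a state-dependent gain and a force. Integrating the state-dependent coefficients gives a Lyapunov function and an invariant, such as velocity plus integrated damping. We apply this pairing to the two joints of an arm.

Three further ideas are borrowed. The locked and running motions below are those of resonance capture for a driven pendulum [11]. Rescaling by the size of the state is the fluid-limit technique [12]. The proof of Theorem 5 is a strong-constraint argument in the spirit of [13].

### C. Main contributions

First, we prove that decentralized linear PID control globally regulates every two-link revolute arm. One choice of gains serves all arms with given bounds, all set points and all constant disturbances. In contrast to [10], the joints have different gains, and we use the fact that the inertia of a serial arm does not depend on its first joint angle. Second, we show that global exponential stability is in general impossible. Third, we extend the global result to two standard three-joint manipulators.

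### D. Outline

Section II presents the examples and Section III the model. Section IV proves global regulation, and Section V shows the limits of the convergence estimate. Section VI returns to the examples and Section VII concludes. The lemmas are proved in the Appendix.

## II. Motivating applications

### A. Two-link arms

A planar arm with shoulder angle $x$ and elbow angle $y$ has the inertia matrix
$$M(y)=\begin{bmatrix}m_1+m_2+2m_3\cos y&m_2+m_3\cos y\\ m_2+m_3\cos y&m_2\end{bmatrix},\tag{1}$$
where $m_i>0$ and $m_3^2<m_1m_2$. When the shoulder turns quickly, centrifugal force can hold the elbow straight against the motor torque. Meanwhile the elbow integrator winds up, and the motion after release excites the shoulder again. A global result must rule out an endless repetition of this cycle.

### B. Elbow and SCARA manipulators

An elbow manipulator carries a planar arm, symmetric about its vertical plane of motion, on a vertical base axis in that plane. With base angle $\varphi$ and $q=(x,y)$, its kinetic energy is
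$$\tfrac12J_0(q)\dot\varphi^2+\tfrac12\dot q^TM(y)\dot q,\tag{2}$$
where $J_0>0$ is smooth and periodic. A three-joint SCARA manipulator is a horizontal two-link arm followed by a vertical prismatic joint.

## III. Problem formulation

### A. Notation

A prime denotes $d/dy$. For a real $2\pi$-periodic function $f$, we write $\bar f$ for its mean. Constants $C$ and $O(\cdot)$ may depend on the parameters $\Lambda,\nu,K$ introduced below, but not on the elbow gains or the solution. Constants $C_\nu$ and $O_\nu(\cdot)$ depend only on $\Lambda,\nu$, and $C_\Lambda$ depends only on $\Lambda$.

### B. System model

Let $q=(x,y)\in\mathbb R^2$ obey
$$\frac{d}{dt}\big(M(y)\dot q\big)-\tfrac12\begin{bmatrix}0\\ \dot q^TM'(y)\dot q\end{bmatrix}+g(q)=u+d(t).\tag{3}$$

**Assumption 1.** The matrix $M$ is symmetric, $C^2$ and $2\pi$-periodic, and $g$ is $C^1$. For some $\Lambda\ge1$ we have $\Lambda^{-1}I\le M\le\Lambda I$, and $M'$, $M''$, $g$ and $Dg$ have norm at most $\Lambda$.

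**Assumption 2.** The disturbance is $d=d^0+\tilde d(t)$, where $d^0$ is constant, $\tilde d$ is continuous, and $|\tilde d(t)|\le D_0e^{-t}$ for some $D_0$.

**Remark 1.** Every serial arm with two revolute joints and positive definite inertia satisfies Assumption 1, whatever the directions of its axes. Indeed, rotating the whole arm about the first axis preserves kinetic energy.

For a set point $q^*$, the controller is
$$u_i=-\gamma_i\dot q_i-b_i(q_i-q_i^*)-a_iz_i,\qquad \dot z_i=q_i-q_i^*,\tag{4}$$
with $a_i,b_i,\gamma_i>0$.

### C. Objective

We seek gains, depending only on $\Lambda$, for which every solution converges to $(q,\dot q,z)=(q^*,0,z^*)$, where $a_iz_i^*=d_i^0-g_i(q^*)$. The assumptions are invariant under translations, so we take $q^*=0$.

## IV. Global regulation with integral action

### A. Momentum and energy

Put $F=u-g+d$ and
$$h=\frac1{M_{11}},\quad \beta=\frac{M_{12}}{M_{11}},\quad \mu=M_{22}-\frac{M_{12}^2}{M_{11}},\quad p=M_{11}\dot x+M_{12}\dot y.$$
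Then $h,\mu\in[\Lambda^{-1},\Lambda]$ and $|\beta|\le\Lambda^2$. With $T$ the kinetic energy,
$$\dot x=hp-\beta\dot y,\qquad 2T=hp^2+\mu\dot y^2,\qquad \dot T=F^T\dot q.\tag{5}$$
In the coordinates $(x+\int_0^y\beta,\,y)$ the inertia is $\operatorname{diag}(1/h,\mu)$. Hence (3) becomes
$$\dot p=F_1,\qquad \frac{d}{dt}(\sqrt\mu\,\dot y)=\frac1{\sqrt\mu}\Big(F_2-\beta F_1-\tfrac12h'p^2\Big).\tag{6}$$

Let $h^*=\max h$ and $w=\sqrt{(h^*-h)/\mu}$. We have $w\le\Lambda$. Since $h''$ is bounded, $w(y)\le C_\Lambda|y-y_0|$ whenever $w(y_0)=0$. We combine energy and momentum into
$$G=2T-h^*p^2=\mu(\dot y^2-w^2p^2),\tag{7}$$
which satisfies
$$\tfrac12\dot G=(F_2-\beta F_1)\dot y-\mu w^2pF_1.\tag{8}$$

**Remark 2.** The inequality $G<0$ says that the elbow is locked. On a time interval where it holds, $p$ has no zero and $y$ avoids the zeros of $w$. In particular, $y$ varies by at most $2\pi$.

### B. Global asymptotic stability

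**Theorem 1.** *Fix $\Lambda\ge 1$. Choose $\nu\in(0,\frac12]$ sufficiently small and then $K$ sufficiently large. There is $\epsilon_0(\Lambda,\nu,K)>0$ with the following property. Suppose that*
$$(a_1,b_1,\gamma_1)=K(1+\nu^2,\,2,\,1),\qquad \epsilon:=\max\Big\{\frac1{b_2},\frac{b_2}{\gamma_2},\frac{a_2\gamma_2}{b_2^2}\Big\}\le\epsilon_0.\tag{9}$$
*Then, under Assumptions 1 and 2, every solution of (3)–(4) exists for all $t\ge0$ and converges to $(q^*,0,z^*)$. If $\tilde d=0$, this equilibrium is globally asymptotically stable and locally exponentially stable.*

For example, $(a_2,b_2,\gamma_2)=(\epsilon_0,\epsilon_0^{-1},\epsilon_0^{-2})$ satisfies (9).

*Proof.* We reduce the problem to two slow variables, show that the elbow keeps moving, and conclude with an energy function.

Let $\lambda=-1+i\nu$ and define
$$P=p+Kx,\quad Z=Kz_1+\frac{g_1-d_1^0}{|\lambda|^2},\quad \eta=P-\bar\lambda Z,\quad X=(p,\eta).$$
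Here $P$ is momentum plus integrated damping, as in [1]. Let $\ell(\eta)=-2P-|\lambda|^2Z$. This is a real-linear function of $\eta$, and $|\ell(\eta)|\le C_\nu|\eta|$. By (4)–(6),
$$\dot X=A(t)X+f,\qquad A(t)X=\big((2-Kh)p+\ell(\eta),\ \lambda(\eta-p)\big),\tag{10}$$
where $f=(K\beta\dot y+\tilde d_1,\ \tilde d_1-\dot g_1/\lambda)$. Let $\hat X=(\hat p,\hat\eta)$ solve (10) with the same $A(t)$, the input $(K\dot y,0)$, and $\hat X(0)=0$.

For the elbow, put $k=\gamma_2$, $\alpha=b_2/k$, $\rho=a_2/b_2$ and
$$\sigma=-\frac{b_2y+a_2z_2+g_2-d_2^0}{k},\qquad \tau=\frac{a_2y}{k},\qquad N=|\sigma|+10|\tau|.$$
Then $\alpha\le\epsilon$, $\rho\le\epsilon\alpha$, $1/k\le\epsilon\alpha$, and
$$F_2=k(\sigma-\dot y)+\tilde d_2,\qquad \dot\sigma=-\tau-\alpha\dot y-\dot g_2/k,\qquad \dot\tau=\rho\alpha\dot y.\tag{11}$$
The state converges to $(q^*,0,z^*)$ exactly when $(X,\dot y,N)\to0$. We use three lemmas.

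**Lemma 2.** *Let $\|X\|=|\eta|+K^{-1/2}|p|$. For large $K$, any measurable $h(t)\in[\Lambda^{-1},\Lambda]$ and any input $f$, solutions of (10) satisfy*
$$\frac d{dt}\|X\|\le-\tfrac34\|X\|-\frac{\sqrt K}{2\Lambda}|p|+\|f\|\quad\text{a.e.}\tag{12}$$
*If $f=\dot f_1+f_2$, then $\limsup\|X\|\le C\limsup(\|f_1\|+\|f_2\|)$.*

**Lemma 3.** *For small $\epsilon$, all solutions exist for $t\ge0$. Each one either converges to the equilibrium or satisfies, for all large $t$,*
$$N>0,\qquad|\dot N|\le N/8,\qquad \|X\|+\|\hat X\|+|\dot q|+|\tilde d|\le CN,\tag{13}$$
$$\|X-\bar\beta\hat X\|\le C.\tag{14}$$

We call solutions of the second kind *slow*.

**Lemma 4.** *For small $\nu$ and large $K$ there are $c_0,L>0$, depending only on $\Lambda,\nu,K$, such that the following holds for small $\epsilon$. Along a slow solution, every sufficiently late interval of length $L$ contains a time $t$ with*
$$|\sigma(t)|\ge2|\tau(t)|,\qquad |y(t+1)-y(t)|\ge c_0N(t).\tag{15}$$

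It suffices to consider a slow solution at late times. By (5), (10), (11) and (13), $F_1=O(N)$ and
$$\dot T=k(\sigma-\dot y)\dot y+O(N^2).\tag{16}$$
The variable $\zeta=\tau+\rho\sigma$ satisfies $\dot\zeta=-\rho\,(\zeta+O(\epsilon\alpha N))$. Define
$$V=\frac Tk+\frac{\sigma^2}{2\alpha}+\frac{\zeta^2}{\rho\epsilon\alpha^2}\ge0.$$
The terms $\sigma\dot y$ cancel in its derivative, leaving
$$\dot V\le-\dot y^2+C\epsilon N^2+\frac{CN|\zeta|}{\alpha}-\frac{2\zeta^2}{\epsilon\alpha^2}\le-\dot y^2+C\epsilon N^2.$$
By (15) and $|\dot N|\le N/8$, every late interval $J$ of length $L+1$ satisfies $\int_J\dot y^2\ge c_1\int_JN^2$, with $c_1>0$ independent of $\epsilon$. When $C\epsilon<c_1$, summing over consecutive intervals gives $\int^\infty N^2<\infty$. Hence $N\to0$, and (13) gives convergence.

For stability, consider the linearization at the equilibrium. It has the form (3)–(4) with constant $M$ and affine $g$. Boundedness of $g$ is used only for (14), and Step 1 in the proof of Lemma 4 shows that (14) is not needed when $M$ is constant. Thus all solutions of the linearization converge, and it is Hurwitz. ∎

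**Remark 3.** The shoulder controller has the complex zeros $-1\pm i\nu$. They make the momentum $p$ reverse, and a reversal releases the elbow. The shoulder loop also has a fast mode that does not oscillate. The main work in Lemma 4 is to show that a moving elbow cannot lock with the shoulder exactly on that mode.

## V. Limits of integral action

The next result shows that Theorem 1 cannot be strengthened to global exponential stability. It also excludes any proof by a global Lyapunov function lying between two positive definite quadratic forms.

**Theorem 5.** *Let Assumption 1 hold with $M_{11}$ nonconstant, and let $\tilde d=0$. For any positive gains in (4), the error $\xi=(q-q^*,\dot q,z-z^*)$ satisfies*
$$\sup_{\xi(0)\ne0}\ \sup_{t\ge0}\ \frac{|\xi(t)|}{|\xi(0)|}=\infty.$$

*Proof.* We start the shoulder on a real mode and show that the elbow stays locked. Translate so that $z^*=0$. Let $h_0=\min h=h(y_0)$ with $y_0\in[0,2\pi)$. The cubic $s^3/h_0+\gamma_1s^2+b_1s+a_1$ has a real root $s\ne0$. For large $R\in2\pi\mathbb N$, start from
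$$(z_1,x,\dot x)=R(1,s,s^2),\qquad (z_2,y,\dot y)=(0,R+y_0,0).$$

Fix $t_1$. In this proof, constants may depend on $t_1$ and all gains, but not on $R$. Gronwall's inequality for $T+|q|^2+|z|^2$ gives $\xi=O(R)$ on $[0,t_1]$. Let $[0,t_2]\subset[0,t_1]$ be the largest interval on which
$$|y-y(0)|\le2\pi,\qquad p\ge Rs^2e^{st}/(2h_0).$$

Put $H=\frac12\mu\dot y^2+\frac12(h-h_0)p^2$, so that $H(0)=0$. On $[0,t_2]$, both $\dot y$ and $\dot x-h_0p$ are $O(\sqrt H)$. Hence $F=F^0+O(1+\sqrt H)$, where
$$F^0=(-\gamma_1h_0p-b_1x-a_1z_1,\ -b_2y-a_2z_2)$$
and $F^0,\dot F^0=O(R)$. As in (8),
$$\dot H=(F_2-\beta F_1)\dot y+(h-h_0)pF_1=(F_2^0-\beta F_1^0)\dot y+O(1+H).$$
Since $y$ is confined, integration by parts bounds the integral of the first term on the right by $O(R)$. Gronwall's inequality gives $H=O(R)$.

It follows that $h-h_0=O(1/R)$, so $y$ reaches no maximum of $h$ and $|y-y(0)|<2\pi$. Moreover, $(z_1,x,p)$ solves the linear shoulder system with an $O(\sqrt R)$ input, so it equals $Re^{st}(1,s,s^2/h_0)+O(\sqrt R)$. Therefore $t_2=t_1$ for large $R$, and $z_2(t_1)\ge(R-2\pi)t_1$. Since $|\xi(0)|/R$ is bounded independently of $t_1$, the claim follows. ∎

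## VI. Motivating applications revisited

### A. Two-link arms

Both theorems apply to (1). If the link and payload parameters range over a compact set on which $M$ is positive definite, one value of $\Lambda$ covers them all. A single PID controller then regulates the whole family globally.

### B. Elbow and SCARA manipulators

**Proposition 1.** *The elbow manipulator (2) and the three-joint SCARA manipulator are globally asymptotically stabilized by independent-joint PID control, for every set point and constant disturbance.*

*Proof.* Use the gains (9) for the shoulder and elbow. For (2), take $\Lambda$ with $\Lambda^{-1}\le J_0\le\Lambda$, and give the base the shoulder gains. The base axis is vertical, so $\frac d{dt}(J_0\dot\varphi)=u_0+d_0$. This is (10) with $h=1/J_0$ and $f=0$. By Lemma 2, the base error decays like $e^{-3t/4}$ whatever the other joints do.

The base acts on those joints through $\tilde d=\frac12\dot\varphi^2\nabla J_0$, which satisfies Assumption 2. Theorem 1 gives convergence, and the linearization splits into two Hurwitz blocks.

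In the SCARA manipulator the prismatic joint is a decoupled constant mass $m$. Any positive gains with $ma_3<b_3\gamma_3$ stabilize it. ∎

## VII. Conclusions

Classical decentralized PID control globally regulates all two-link revolute arms, as well as the elbow and SCARA manipulators above. When the shoulder inertia varies, the convergence cannot be globally exponential. The threshold $\epsilon_0$ comes from a compactness argument and is not explicit. We make no claim about general arms with three or more joints, or about one common gain triple for both joints.

## Appendix

### A. Proof of Lemma 2

For $f=0$, (10) gives
$$\tfrac d{dt}|\eta|\le-|\eta|+2|p|,\qquad \tfrac d{dt}|p|\le-(K/\Lambda-2)|p|+C_\nu|\eta|.$$
Adding these with weights $1$ and $K^{-1/2}$ gives (12) for large $K$, and an input contributes at most $\|f\|$. For the last claim, apply (12) to $X-f_1$, whose input is $A(t)f_1+f_2$. ∎

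### B. Proof of Lemma 3

We have $|\dot g_1|\le\Lambda^2|p|+C|\dot y|$, and (12) absorbs the first term. Together with (5) and (11), this gives
$$\tfrac d{dt}\|X\|^2\le-\tfrac54\|X\|^2+C(\dot y^2+|\tilde d|^2),$$
$$\dot T\le\tfrac k2(\sigma^2-\dot y^2)+C(\|X\|^2+\dot y^2+|\tilde d|^2).$$
Let $W=\|X\|^2+C_1T/k+C_2D_0^2e^{-2t}$, with $C_1$ and then $C_2$ large. For small $\epsilon$ and a constant $C_3$,
$$\dot W\le-W+C_3N^2,\qquad \dot T\le-\frac k{2\Lambda}(T-C_3W-C_3N^2),\qquad |\dot N|\le\frac N{10}+C\epsilon|\dot q|.$$
These inequalities exclude finite escape time.

Put $U=\max\{W,T/(2C_3)\}$ and $C_4=2C_3+2$. Where $U\ge C_4N^2$, we have $\dot U\le-U/2$ a.e. If this holds for all time, the solution converges.

Where $U\le2C_4N^2$, we have $|\dot q|\le CN$ and hence $|\dot N|\le N/8$. So $U/N^2$ decreases while it lies in $[C_4,2C_4]$. Consequently, once $U<C_4N^2$, the bounds $U\le C_4N^2$ and $N>0$ persist. Applying (12) to $\hat X$ completes (13).

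Finally, $X-\bar\beta\hat X$ solves (10) with input $\dot f_1+(\tilde d_1,\tilde d_1)$, where
$$f_1=\Big(K\int_0^y(\beta-\bar\beta),\ -g_1/\lambda\Big)$$
is bounded by $C$. Lemma 2 gives (14). ∎

### C. Rescaled solutions

Fix $\nu$ and $K$. Take a sequence of systems with the same $\Lambda$ and with $\epsilon_n\to0$. Take slow solutions and times $t_n$ such that (13)–(14) hold on $[t_n-n,\infty)$. Shift $t_n$ to zero, put $R_n=N(0)$, and define
$$Y_n=\frac{y-y(0)}{R_n},\qquad v_n=\dot Y_n,\qquad G_n=\frac G{R_n^2},\qquad (\sigma_n,\tau_n,p_n,\hat X_n)=\frac{(\sigma,\tau,p,\hat X)}{R_n}.$$
By (13), $Y_n,\sigma_n,\tau_n,p_n,\hat X_n$ are uniformly bounded and Lipschitz on compact intervals, and $G_n$ is bounded there. Pass to a subsequence along which these five functions converge locally uniformly, $h(y(t))$ converges weak-$*$, and the means $\bar\beta,\bar w$ converge.

From now on, $Y,\sigma,\tau,p,\hat X,N,h(t),\bar\beta,\bar w$ denote the limits unless stated otherwise. The symbols $y,w,\mu,h'$ refer to the $n$th system.

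By (11), $\tau$ is constant and $\sigma(t)=\sigma(0)-\tau t$. Also $N(0)=1$ and $|\dot N|\le N/10$. Let $t_*$ be the zero of $\sigma$, with $t_*=\infty$ if $\tau=0$.

Dividing (16) by $k_nR_n^2$ gives, on every compact interval $J$,
$$\int_Jv_n^2\to\int_J\sigma\dot Y.\tag{17}$$
Weak lower semicontinuity yields $\dot Y^2\le\sigma\dot Y$. Thus *$\dot Y$ lies between $0$ and $\sigma$ a.e.*

Let $\Delta_JY$ be the increment of $Y$ over $J$. If $\sigma\ne0$ on $J$, integrating (6) and using $|\int\mu^{-1/2}dy|\le\sqrt\Lambda\,|\Delta_Jy|$ gives
$$\int_J|\sigma|\le\Lambda|\Delta_JY|+\Lambda\liminf_n\frac{R_n}{k_n}\int_J|h'|p_n^2.\tag{18}$$
On compact intervals, (8) reads
$$\tfrac12\dot G_n=k_nv_n(\sigma_n-v_n)+O(|v_n|+w|p_n|).\tag{19}$$

The limit $\hat X$ solves (10) with input $(K\dot Y,0)$. By (13), the number $m=\sup|\hat p|/N$ is finite. Variation of constants from $-\infty$ gives $|\hat\eta|\le2mN$, and then $m\le(K+C_\nu m)/(K/\Lambda-1/10)$. Hence, for large $K$,
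$$|\hat p|\le2\Lambda N,\qquad \dot{\hat p}=-K(h\hat p-\dot Y)+O_\nu(N),\tag{20}$$
$$\hat p(t)=K\int_{-\infty}^te^{-K\int_s^th}\,\dot Y(s)\,ds+O_\nu(N(t)/K).\tag{21}$$
If $R_n\to\infty$, then (14) gives $p=\bar\beta\hat p$.

The next lemma says that an unlocked elbow runs when the momentum is small.

**Lemma 6.** *Suppose $|p|<|\sigma|/(4\Lambda)$ on a compact interval $J$. Suppose also that $G_n(s_n)\ge0$ along a subsequence, with $s_n\to s\in\operatorname{int}J$. Then $|\dot Y|\ge\min_J|\sigma|/(4\Lambda)$ a.e. on $J\cap[s,\infty)$.*

*Proof.* By symmetry let $\sigma>0$. Fix $0<\sigma_0<\min_J\sigma$ and put $\Gamma=\sigma_0^2/(16\Lambda)$. If $n$ is large and $0\le G_n\le\Gamma$, then $w|p_n|\le|v_n|\le\sigma_n/2$. By (19), $\frac12\dot G_n$ is then $v_n$ times a factor that is at least $k_n\sigma_0/3$. Also $|v_n|\ge\sqrt{G_n/\Lambda}$.

If $v_n(s_n)>0$, it follows that $G_n$ reaches $\Gamma$ in a time tending to zero and stays at least $\Gamma$ on the rest of $J$. There $v_n\ge\sigma_0/(4\Lambda)$, which proves the claim.

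If $v_n(s_n)<0$, the same argument in reverse time gives $\dot Y<0$ before $s$. This is impossible.

If $v_n(s_n)=0$, then $wp_n=0$ at $s_n$, and hence $h'p_n^2=0$ there. By (6), $\mu\dot v_n=k_n\sigma_n+O(1)$ at $s_n$. Just after $s_n$ we have $w|p_n|\le C(t-s_n)$. Thus $v_n$ and $G_n$ become positive at once, and the first case applies. ∎

At large amplitude, a running elbow can be recaptured only near $t_*$.

**Lemma 7.** *There is $c=c(\Lambda)>0$ such that the following holds for large $K$. Suppose $R_n/k_n\to\infty$, and let $I$ be a component of $\{t:|t-t_*|>\nu\}$. If $Y(s)\ne Y(t)$ for some $s<t$ in $I$, then $|\dot Y|\ge c|\sigma|$ a.e. on $I\cap[t,\infty)$.*

*Proof.* We show that the momentum stays below the threshold $\bar w|p|=|\sigma|$, and that below this threshold the motion persists. We write the local arguments for $\sigma>0$.

*Step 1: the elbow is slow near the threshold.* Let $0<\delta\le1/4$. Let $t_0$ be a point of differentiability with $\dot Y(t_0)>0$. Put $\sigma_0=\sigma(t_0)$ and $p_0=|p(t_0)|$, and suppose $\bar wp_0\ge(1-2\delta)\sigma_0$.

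Let $J=[t_0,t_0+r]$, and let $J_n$ be its initial part up to the last time at which $w(y)=0$. Since $R_n\to\infty$, this time exists for large $n$, and $\Delta_{J_n}Y_n\to\Delta_JY$.

From any time in $J_n$, integrate (19) up to the next zero of $w(y)$. At that zero $G_n\ge0$. On the way $y$ varies by at most $2\pi$, so $|\int\sigma_n\,dy|\le C$ by integration by parts. Hence $G_n\ge-Ck_n/R_n-Cr$ on $J_n$. By (7),
$$|v_n|\ge p_0w-e_n,\qquad e_n=C\sqrt r+o(1).$$
The function $S_n=(|v_n|-p_0w)_+$ therefore satisfies $S_n^2\le|v_n|(|v_n|-p_0w+e_n)$. Moreover,
$$\int_{J_n}w|v_n|\,dt\ge R_n^{-1}\int_{J_n}w\,dy\to\bar w\,\Delta_JY.$$
Together with (17), this gives
$$\limsup_{r\to0}\limsup_n\frac1r\int_{J_n}S_n^2\le(\sigma_0-\bar wp_0)\dot Y(t_0)\le2\delta\sigma_0^2.$$

Now integrate the inequality
$$\frac{|v_n|}{w+\sqrt{2\delta}}\le p_0+\frac{S_n}{\sqrt{2\delta}}$$
over $J_n$. Because $w$ vanishes at least linearly at its zeros, the mean of $1/(w+\sqrt{2\delta})$ is at least $C_\Lambda^{-1}\log(1/\delta)$. The Cauchy–Schwarz inequality and $\sigma_0\le2\Lambda p_0$ yield
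$$\dot Y(t_0)\le\frac{C_\Lambda(p_0+\sigma_0)}{\log(1/\delta)}\le\frac{C_\Lambda\,p_0}{\log(1/\delta)}.$$
Fix $\delta=\delta(\Lambda)$ so small that this implies $|\bar\beta\dot Y(t_0)|\le p_0/(2\Lambda)$.

*Step 2: the threshold is not reached.* Put $Q=\bar w|p|-(1-2\delta)|\sigma|$. By Step 1, (20) and $p=\bar\beta\hat p$,
$$\dot Q\le-\frac K{2\Lambda}Q+C_\nu N\quad\text{a.e. on }\{Q>0\}.$$
Since $Q\le CN$ on $\mathbb R$, integration from $-\infty$ gives $Q\le C_\nu N/K$. On $I$ we have $N\le(1+10/\nu)|\sigma|$. So for large $K$,
$$\bar w|p|<(1-\delta)|\sigma|\quad\text{on }I.\tag{22}$$

*Step 3: the motion persists.* By (22), every point of $I$ has a neighborhood $J$ and constants $\sigma_0>0$, $p_0$ such that, for large $n$,
$$\sigma_0\le\sigma_n\le2\sigma_0,\qquad|p_n|\le p_0\quad\text{on }J,$$
and the periodic function $\psi=(1-\delta/2)\sigma_0-p_0w$ has mean at least $\delta\sigma_0/2$. Put $\Gamma=\delta^2\sigma_0^2/(4\Lambda)$ and define the integral energy function
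$$\Phi=\tfrac12G_n-\frac{k_n}{R_n}\int_0^y\psi+Ct.$$
If $v_n\ge0$ and $G_n\le\Gamma$, then $v_n\le p_0w+\delta\sigma_0/2$. By (19), $\dot\Phi\ge0$ at such times, provided $C$ is large.

Consider $[s',t']\subset J$ with $v_n(s')\ge0$ and $y(t')=\max_{[s',t']}y$. Let $E$ be the set of times at which $y$ equals its running maximum from $s'$. On $E$ we have $v_n\ge0$. Each complementary interval starts with $v_n=0$ and ends at the same value of $y$. By (7) and the Lipschitz bound on $p_n$, the increment of $\Phi$ over it is nonnegative. Thus, if $G_n\le\Gamma$ on $E$,
$$G_n(t')-G_n(s')\ge k_n\delta\sigma_0\big(Y_n(t')-Y_n(s')\big)-\frac{Ck_n}{R_n}-C(t'-s').\tag{23}$$

Suppose $Y(t)>Y(s)$ for some $s<t$ in $J$. Let $t'$ maximize $y$ on $[s,t]$, and let $s'$ be the last earlier time with $y=y(s)$. The right side of (23) tends to infinity while its left side is bounded. Hence $G_n>\Gamma$ and $v_n>0$ at some time in $[s,t]$.

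After that time, $G_n$ cannot fall to $\Gamma/2$ within $J$. Indeed, during a first descent from $\Gamma$ to $\Gamma/2$ we would have $v_n\ge\sqrt{\Gamma/(2\Lambda)}$, and (23) would bound the drop by $Ck_n/R_n\to0$. Therefore
$$\dot Y\ge\sqrt{\Gamma/(2\Lambda)}\ge\frac{\delta\sigma}{6\Lambda}\quad\text{a.e. on }J\cap[t,\infty).$$
Overlapping neighborhoods carry this bound along $I$, with $c=\delta/(6\Lambda)$. ∎

### D. Proof of Lemma 4

Call a time *active* if it satisfies (15). We choose $\nu$, $K$ and $c_0$ in that order. Suppose the lemma fails. Then for each $n$ there is a slow solution with $\epsilon_n\le1/n$ that has arbitrarily late intervals of length $n$ without active times.

Steps 1 and 2 apply to any choice of late times $t_n$ for which $(t_n,t_n+n]$ contains no active time. In the rescaled limit,
$$|Y(t+1)-Y(t)|\le c_0N(t)\quad\text{if }t>0\text{ and }|t-t_*|>2.\tag{24}$$
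If the solutions have no late active times at all, we take $t_n$ so late that (24) holds without the restriction $t>0$.

*Step 1: the momentum is large.* Suppose the last term of (18) vanishes for every $J$. Then $|\dot Y|\ge|\sigma|/\Lambda$, which contradicts (24) for small $c_0$. This already proves the lemma when $M$ is constant.

That term also vanishes if the unscaled momentum $R_np_n$ is bounded on compact intervals. By (13)–(14), we must therefore have $|\bar\beta_n|R_n\to\infty$, where $\bar\beta_n$ belongs to the $n$th system. In particular, $R_n\to\infty$ and $p_n/\bar\beta_n\to\hat p$.

*Step 2: the elbow is locked.* Let $|t-t_*|\ge5$, and suppose (24) applies at $t-2$, $t-1$ and $t$. On $[t-2,t+1]$ the function $Y$ is monotone and varies by at most $C_\Lambda c_0|\sigma(t)|$. By (21),
$$|p|\le(C_\Lambda Kc_0+C_\nu/K)|\sigma|<|\sigma|/(4\Lambda)\quad\text{on }[t-1,t+1],$$
for large $K$ and small $c_0$. For small $c_0$, the conclusion of Lemma 6 contradicts (24). Hence $G_n<0$ near $t$ for all large $n$.

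By Remark 2, there is a half-line $[t_1,\infty)$ on which $Y$ is constant and $\hat p$ does not change sign. On it, $p\to0$ by Lemma 2, whereas $\sigma\not\to0$. Thus (18) forces $R_n/k_n\to\infty$.

*Step 3: active times recur.* Suppose that infinitely many of the solutions have no late active time. In this step we use unscaled variables. Since the times $t_n$ can now be chosen freely, Step 2 shows that for large $n$ and all late $t$,
$$N(t)\ge1,\qquad G(t)<0\ \text{ whenever }|\sigma(t)|\ge5|\tau(t)|.$$

In the region $|\sigma|\le5|\tau|$ we have $|\tau|\ge1/15$ and $\frac d{dt}(\sigma/\tau)=-1+O(\epsilon_n)$. Any late visit to this region therefore ends at $\sigma/\tau=-5$. Until a return, $G<0$, so $\tau$ changes by at most $2\pi\epsilon_n^3$. Both $\tau$ and $\sigma$ keep their signs. A return would have to pass through $\sigma/\tau=-5$, where the ratio is decreasing, and so there is none.

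Thus $G<0$ at all late times, and $y$ varies by at most $2\pi$. Lemma 2 and (14) then give $|p|\le C$ at late times. Taking $t_n$ that late contradicts Step 1.

*Step 4: the oscillatory mode is excited.* Active times form a closed set. By Step 3, we may choose $t_n$ active, with no active time in $(t_n,t_n+n]$. In the limit, $|t_*|\ge2$ and $Y(1)\ne Y(0)$, while $Y$ is eventually constant. Lemma 7 then implies that:

- $2\le t_*<\infty$;
- $|\dot Y|\ge c|\sigma|$ a.e. on $[t_*-1,t_*-\nu]$;
- $Y$ is constant on $[t_*+\nu,\infty)$.

Shift $t_*$ to zero and divide $\sigma,Y,\hat X$ by $\tau$. Then $\sigma=-t$, $N=|t|+10$, and $\dot Y\ge0$ for $t<0$. By (10),
$$\hat\eta(\nu)=-\lambda e^{\lambda\nu}\int_{-\infty}^{\nu}e^{t}e^{-i\nu t}\hat p(t)\,dt.$$
By (21), $\hat p\ge-C_\nu/K$ on $[-1/\nu,0]$. By (20), $\int_{-1}^0h\hat p\ge c/3-C_\nu/K$. Use $\cos\nu t\ge1/2$ on $[-1/\nu,0]$, and $|\hat p|\le2\Lambda N$ elsewhere. The real part of the integral is then at least
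$$\frac c{18\Lambda}-2\Lambda\Big(11+\frac1\nu\Big)e^{-1/\nu}-60\Lambda\nu-\frac{C_\nu}K.$$
For small $\nu$ and large $K$, this exceeds $c/(36\Lambda)$. Hence $\hat\eta(\nu)\neq0$, and the ratio $\chi=|\hat p|/|\hat\eta|$ is at most $C_\Lambda$ at time $\nu$.

*Step 5: the momentum reverses.* For $t\ge\nu$, $\hat X$ solves (10) without input, so
$$\dot\chi\le-(K/\Lambda-3-2\chi)\chi+C_\nu.$$
For large $K$, $\chi$ stays bounded, $\hat\eta$ never vanishes, and eventually $\chi\le\nu/4$. From then on,
$$\tfrac d{dt}\arg\hat\eta\ge\nu-|\lambda|\chi\ge\nu/2.$$
So $\operatorname{Im}\hat\eta$ changes sign at arbitrarily late times.

On the other hand, (10) gives $\frac{d^2}{dt^2}\operatorname{Im}\hat\eta=\nu Kh\hat p$. By Step 2, $\hat p$ eventually does not change sign. Thus $\operatorname{Im}\hat\eta$ is eventually convex or concave, which is a contradiction. ∎
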